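\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Gluing formula of $L^2$-analytic torsion forms]{Gluing formula of $L^{2}$-analytic torsion forms and moving boundary conditions}
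\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the gluing formula for Bismut--Lott torsion forms with coefficients in a flat bundle of finitely generated Hilbert modules over a finite von Neumann algebra. This includes the $L^2$-torsion forms of Galois coverings. In positive degrees nothing is assumed about the cohomology or the spectrum: we need no spectral gap, no positivity of the Novikov--Shubin invariants and no determinant class condition. The metrics are products near the cutting hypersurface. For flat Hermitian metrics we also prove a version without this assumption.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The analytic torsion of Ray and Singer is a weighted product of determinants of Hodge Laplacians. For a fibration carrying a flat vector bundle, Bismut and Lott \cite{BL} extended its logarithm to an even differential form on the base. The behavior of this form when the fibers are cut along a hypersurface is a basic question, because additivity is one of the two axioms by which Igusa \cite{Igu} characterized higher torsion invariants.

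Over a point, the answer is due to L\"uck \cite{Lu93}, Vishik \cite{Vi} and Br\"uning--Ma \cite{BM}. For families, Zhu stated the gluing formula as a conjecture. He proved it in the presence of a fiberwise Morse function \cite{Zhu15}, and when the twisted fiberwise cohomology of the hypersurface vanishes \cite{Zhu16}. The conjecture is now a theorem, by the work of Puchol--Zhang--Zhu \cite{PZZ} completed in \cite{Zhu22}. Yan \cite{Yan} gave a second proof.

These results concern coefficients of finite rank. An infinite Galois covering leads instead to a flat bundle of Hilbert modules over a finite von Neumann algebra. The corresponding $L^2$-torsion forms were introduced by Gong and Rothenberg \cite{GR}. Azzali, Goette and Schick \cite{AGS} constructed them when the Novikov--Shubin invariants are positive, or when the fibers are $L^2$-acyclic and of determinant class. So and Su \cite{SS} proved smoothness in the first case. Over a point, Burghelea, Friedlander and Kappeler \cite{BFK} obtained a gluing formula for unitary coefficients of determinant class.

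In this paper we prove the gluing formula for $L^2$-torsion forms. The proofs in \cite{Zhu16,PZZ,Yan} separate finitely many small eigenvalues from the rest of the spectrum by a gap. This is not possible here. The spectrum can be continuous down to $0$ even when the cohomology vanishes, and the Novikov--Shubin invariants can be zero \cite{Gra}.

Let $\pi:M\to S$ be a smooth fibration with closed fiber $Z$ of dimension $m$. Let $X$ be a hypersurface with $M=M_1\cup_XM_2$, such that $M_1$, $M_2$ and $X$ fiber over $S$, with fibers $Z_1$, $Z_2$ and $Y$. Let $\mA$ be a von Neumann algebra with a faithful normal tracial state. Let $(F,\nabla^F)$ be a flat bundle over $M$ whose fiber is a finitely generated Hilbert $\mA$-module, of von Neumann dimension $\rk(F)$. Its holonomy need not be unitary.

Choose a horizontal bundle $T^HM$, a vertical metric $g^{TZ}$ and a Hermitian metric $h^F$. Metrics on Hilbert modules are always compatible with the $\mA$-action and the topology, and depend smoothly on parameters in operator norm. We say that these data have \textbf{product structures} if, on a fiberwise collar $X\times(-\varepsilon,\varepsilon)$ with normal coordinate $x$,
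\begin{equation}\label{e.prod}
g^{TZ}=g^{TY}+dx^2,\qquad g^{TY},\ T^HM,\ (F,\nabla^F,h^F)\ \text{are pulled back from }X.
\end{equation}
In particular $T^HM$ is then tangent to $X$.

Cohomology will always mean reduced $L^2$-cohomology. The fiberwise cohomology groups are flat bundles of Hilbert modules over $S$, with their $L^2$-metrics. They form a sequence
\begin{equation}\label{e.H}
\sH:\quad\cdots\to H^q(Z_2,Y,F)\to H^q(Z,F)\to H^q(Z_1,F)\overset{\delta}{\to}H^{q+1}(Z_2,Y,F)\to\cdots,
\end{equation}
whose first three displayed terms are placed in degrees $3q$, $3q+1$, $3q+2$. This sequence is only \emph{weakly exact}: each kernel is the closure of the preceding image.

Let $\sT$, $\sT_{\rm abs}$ and $\sT_{\rm rel}$ be the torsion forms of $M$, of $M_1$ with absolute boundary conditions, and of $M_2$ with relative boundary conditions. Let $T_f(\sH)$ be the torsion form of (\ref{e.H}), for $f(z)=ze^{z^2}$. All four are given by the integral of Bismut and Lott (Definition \ref{d.T}). We check in Section \ref{s.1} that their components of positive degree are always well-defined smooth forms. Let $Q^S$ be the space of real even forms on $S$, and $Q^{S,0}$ the subspace of exact ones. Our main result is the following.

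\begin{thm}\label{t.main}
Assume (\ref{e.prod}). Then, in $Q^S/Q^{S,0}$, the identity
\begin{multline}\label{e.main}
\sT(T^HM,g^{TZ},h^F)-\sT_{\rm abs}(T^HM_1,g^{TZ_1},h^F)-\sT_{\rm rel}(T^HM_2,g^{TZ_2},h^F)\\
=\frac{\log2}{2}\rk(F)\chi(Y)+T_f(\sH)
\end{multline}
holds in every positive degree. It also holds in degree $0$ if the de Rham complexes of $Z$, $Z_1$ and $(Z_2,Y)$ are of determinant class.
\end{thm}

For $\mA=\mathbb C$ this is Zhu's conjecture, whose known proofs we do not use. For a Galois covering $\widetilde M\to M$ with group $\Gamma$, one takes $F=\widetilde M\times_\Gamma\ell^2(\Gamma)$, and the theorem applies to every $\Gamma$. The condition in degree $0$ is needed for the terms to be finite. For example, let $\mA=L^\infty[0,1]$, and let $Z$ be a circle with holonomy $y\mapsto\exp(ie^{-1/y})$. Then the integral defining the degree $0$ part of $\sT$ diverges.

When $h^F$ is flat, as it is for coverings, we can also drop (\ref{e.prod}). A hat will mean that we subtract, under the integral sign, $\rk(F)$ times the same quantity for the trivial line bundle.

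\begin{thm}\label{t.np}
Assume that $\nabla^Fh^F=0$ and that $T^HM$ is tangent to $X$. Let $g^{TZ}$ be arbitrary. Then, in $Q^S/Q^{S,0}$,
\begin{equation}\label{e.np}
\widehat\sT-\widehat\sT_{\rm abs}-\widehat\sT_{\rm rel}=\widehat T_f(\sH)
\end{equation}
in every positive degree, and in degree $0$ under the determinant class condition of Theorem \ref{t.main}.
\end{thm}

We do not treat data without product structures when $h^F$ is not flat.

To prove Theorem \ref{t.main} we use the moving boundary conditions of Vishik \cite{Vi}, together with a gauge transformation to a fixed domain as in the work of Lesch \cite{Le}. They give torsion forms $\sT_\theta$ and sequences $\sH_\theta$ which describe $M$ at $\theta=\pi/4$ and $M_1\sqcup M_2$ at $\theta=0$. Modulo exact forms, $\sT_\theta-T_f(\sH_\theta)$ depends on $\theta>0$ only through an explicit constant. The main task is to compute its limit as $\theta\to0$.

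Two time scales contribute to this limit. The first sees $M_1\sqcup M_2$, and the second sees the connecting map $\delta$. In place of a spectral gap, we bound the contribution of any other range of times by the von Neumann dimension of the corresponding part of the spectrum. Weak exactness of $\sH$ forces this dimension to be small.

The paper is arranged as follows. Section \ref{s.1} defines the torsion forms and proves the anomaly formula. Section \ref{s.2} introduces the deformation and treats small times. Section \ref{s.3} treats large times. Section \ref{s.4} computes the contribution of $\sH_\theta$ and proves Theorem \ref{t.main}. Section \ref{s.5} proves Theorem \ref{t.np}.

\section{$L^2$-analytic torsion forms and anomaly formula}\label{s.1}

We describe our families of complexes in Section \ref{ss.11} and their functional calculus in Section \ref{ss.12}. Section \ref{ss.13} gives a uniform large time estimate and the definition of the torsion forms. Section \ref{ss.14} describes their dependence on the metric.

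\subsection{Families of Hilbert complexes}\label{ss.11}

All operators are $\mA$-linear. We write $\tr$, $\str$ and $\dim$ for the von Neumann trace, supertrace and dimension, and $\|\cdot\|$ for the operator norm. Put
\[
\|E\|_p=(\tr|E|^p)^{1/p},\qquad \|E\|_+=\inf\{\|E_1\|_1+\|E_2\|:\ E=E_1+E_2\}.
\]
H\"older's inequality holds for all positive exponents, and $\tr|\cdot|^{1/2}$ is subadditive \cite{FK}. We fix an integer $p>m$. Operators with coefficients in $\Lambda(T^*S)$ are multiplied in the graded sense and are measured coefficientwise. We denote by $\alpha^{[0]}$ and $\alpha^{>0}$ the parts of a form of degree $0$ and of positive degree. The operator $\varphi$ multiplies $j$-forms by $(2i\pi)^{-j/2}$.

All constants are locally uniform on $S$. A family of forms converges \emph{boundedly} if it converges pointwise and is locally uniformly bounded. We write $\equiv$ for equality modulo exact forms. By dominated convergence on smooth cycles and de Rham's theorem,
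\begin{equation}\label{e.dR}
\text{a smooth form which is a bounded limit of exact forms is exact.}
\end{equation}

A \emph{de Rham family} is given by a fibration with compact fiber $Z$, with product structures near the boundary if there is one. Here $W$ is the bundle of fiberwise $L^2$-forms with values in $F$. The operator $d$ is the closure of $d^Z$ on all smooth forms (absolute case), or on those whose pull-back to the boundary vanishes (relative case). The flat superconnection is $A'=d^M=d^Z+\nabla^W+i_T$, as in \cite[Prop. 3.4]{BL}. This complex is the invariant or anti-invariant part of the complex of the double. By elliptic theory on the double \cite[\S2]{BFKM}, the operator $V=d^*-d$ is skew-adjoint, and
\begin{equation}\label{e.Lp}
\|(1-V)^{-1}\|_p\le C.
\end{equation}
Its domain consists of the forms of Sobolev class $H^1$ whose normal, respectively tangential, part vanishes on the boundary.

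A \emph{finite family} is a graded flat bundle $(W,\nabla^W)$ of Hilbert modules of finite dimension, with finitely many degrees, a metric, and a parallel bounded differential $d$. Here $A'=d+\nabla^W$, and (\ref{e.Lp}) is obvious.

In both cases let $N$ be the number operator, let $A'_s=(2s)^NA'(2s)^{-N}$ for $s>0$, and let $A''_s$ be the adjoint superconnection. Then
\begin{equation}\label{e.D}
D_s:=\tfrac12(A''_s-A'_s)=sV+\tfrac12\omega+s^{-1}\beta .
\end{equation}
Here $\omega=(\nabla^W)^*-\nabla^W$ is a $1$-form commuting with $N$, and $\beta$ is a $2$-form, which is zero for finite families. Both take values in bounded operators. The time variable of \cite{BL} is $t=4s^2$.

Locally over $S$ we trivialize the fibration, its collar and $F$; for a finite family we use a flat trivialization. Then $(W,d)$ is constant. The metric is $\langle h\,\cdot,\cdot\rangle$, and $h$, $\omega$, $\beta$ are smooth in operator norm. Moreover $\nabla^W=d^S+[d,i_v]$, where $v$ is a $1$-form with values in vertical vector fields tangent to the boundary ($v=0$ for finite families). These trivializations define the flat structure of $H=\Ker d/\overline{\im d}$.

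Let $P$ be the orthogonal projection onto $\Ker V\simeq H$. The harmonic representative of a fixed class varies within a coset of $\overline{\im d}$, and $P[d,i_v]P=0$. Hence, for any variation $\partial$ of the metric,
\begin{equation}\label{e.omH}
(h^H)^{-1}\partial h^H=P\,h^{-1}\partial h\,P,\qquad \omega^H=P\omega P.
\end{equation}
The same formulas hold for any flat subquotient of a finite family.

Let $n_q(\lambda)$ be the trace of $1_{(0,\lambda]}(|d|)$ in degree $q$. The complex is of \emph{determinant class} if $\int_0^1n_q(\lambda)\,d\lambda/\lambda<\infty$ for all $q$. If two complexes are isomorphic through $\Theta$, with $\|\Theta\|\|\Theta^{-1}\|\le c$, the min-max principle gives (cf. \cite{GS})
\begin{equation}\label{e.dil}
n_q(\lambda/c)\le n'_q(\lambda)\le n_q(c\lambda).
\end{equation}
In particular the determinant class condition does not depend on the metric.

\subsection{Functional calculus}\label{ss.12}

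Let $g$ be the product of a polynomial and $e^{z^2}$. Let $\Delta$ be the oriented boundary of the strip $|{\rm Re}\,z|\le1$. Consider a bounded operator $B$ of positive form degree, and a continuous family of operators $(R_z)_{z\in\Delta\cup\{2\}}$, such that
\begin{equation}\label{e.RB}
\|R_z\|+\|R_z\|_p\le C|z|,\qquad\|B\|\le C.
\end{equation}
Let $R^B_z=\sum_{j\ge0}R_z(BR_z)^j$, which is a finite sum, and put
\begin{equation}\label{e.G}
\mG(R,B)=\frac1{2i\pi}\int_\Delta g(z)(2-z)^{2p}\,R^B_z\,(R^B_2)^{2p}\,dz .
\end{equation}

We use this in two cases. If $R_z=(z-sV)^{-1}$, then $R_z^B=(z-sV-B)^{-1}$ and $\mG(R,B)=g(sV+B)$. By (\ref{e.Lp}), the bound on $R_z$ in (\ref{e.RB}) is uniform for $s\ge1$. If $Q$ is a projection of finite trace, $V'$ is bounded and skew-adjoint on $QW$, and $R_z=(z-V')^{-1}Q$, then $\mG(R,B)=g(V'+QBQ)Q$.

\begin{lemma}\label{l.words}
If $(R,B)$ and $(R',B')$ satisfy (\ref{e.RB}), then $\|\mG(R,B)\|_1+\|\mG(R,B)\|_{1/2}\le C'$, and
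\[
\|\mG(R,B)-\mG(R',B')\|_1\le C'\Big(\|B-B'\|+\sup_z|z|^{-1}\|R_z-R'_z\|_+\Big).
\]
The constant $C'$ depends only on $C$, $g$, $p$ and $\dim S$.
\end{lemma}

\begin{proof}
The first assertion follows from H\"older's inequality applied to $(R_2^B)^{2p}$. For the second, expand (\ref{e.G}) into words and change one letter at a time. Each resulting term is $a(E_1+E_2)b$, where $E_1+E_2$ is the difference of two letters, and $a,b$ together contain at least $2p$ letters $R$ or $R'$. Its trace norm is at most $\|E_1\|_1+\|E_2\|$ times a polynomial in $|z|$. Finally, $g$ has Gaussian decay on $\Delta$.
\end{proof}

By the spectral theorem and normality of the trace,
\begin{equation}\label{e.res}
\lim_{s\to\infty}\ \sup_z|z|^{-1}\big\|(z-sV)^{-1}-P/z\big\|_+=0 .
\end{equation}
We thus recover the large time limit of \cite{AGS}:
\begin{equation}\label{e.lim}
g(D_s)\to g(\omega^H/2)P\quad\text{boundedly in trace norm as }s\to\infty .
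\end{equation}

\begin{lemma}\label{l.var}
Let $D=sV+B$. Let $B$ and $E$ be odd, bounded and of positive form degree. Then
\[
\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}\str g(D+\epsilon E)=\str\big[E\,(g')_{\rm ev}(D)\big],
\]
where $(g')_{\rm ev}$ is the even part of $g'$. In particular,
\begin{equation}\label{e.MS}
\str f'(sV+B)=\sum_q(-1)^q\dim H^q .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{e.G}) gives an integral of sums of terms $a(D)Eb(D)$. The same integral of the terms $a(x)b(y)$ is $(g(x)-g(y))/(x-y)$. By graded cyclicity, $\str[a(D)Eb(D)]=\str[E\,c(D)]$, where $c$ is the even part of $a(x)b(x)$ plus the odd part of $a(-x)b(x)$. The first contributions add up to $(g')_{\rm ev}$. The second add up to $0$, because $(g(x)-g(-x))/2x$ is even.

As $f'$ is even, $\str f'(sV+\epsilon B)$ does not depend on $\epsilon$. At $\epsilon=0$, (\ref{e.MS}) is the McKean--Singer formula.
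\end{proof}

\subsection{Large time estimates and torsion forms}\label{ss.13}

Let $\psi(\lambda)=\min(\lambda,1/\lambda)$, and set
\begin{gather*}
\Phi(s)=\varphi\str[Nf'(D_s)],\qquad \kappa(s)=\tr e^{s^2V^2},\qquad\kappa(\infty)=\dim H,\\
\mu(s)=\tr\big[\psi(s|V|)1_{[0,1]}(|V|)\big]+s^{-1}.
\end{gather*}
As in \cite{BL}, the form $\Phi(s)$ is real and even.

\begin{prop}\label{p.key}
For $s\ge1$ we have $|\Phi^{>0}(s)|\le C\mu(s)$. The constant depends only on $p$, $\dim S$, and bounds for $\|N\|$, $\|(1-V)^{-1}\|_p$, $\|\omega\|$ and $\|\beta\|$. Every derivative of $\Phi^{>0}(s)$ along $S$ is also $\mO(\mu(s))$, locally uniformly.
\end{prop}

\begin{proof}
Fix a point of $S$ and $s\ge1$, and let $Q=1_{[0,1/s]}(|V|)$. The spectral theorem gives
\[
\|(z-sV)^{-1}-Q/z\|_+\le2|z|\,\|\psi(s|V|)\|_+\le2|z|\,\mu(s).
\]
So $\|f'(D_s)-f'(Q\omega Q/2)Q\|_1\le C\mu(s)$ by Lemma \ref{l.words}. The odd element $Q\omega Q$ commutes with $N$. Hence
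\begin{equation}\label{e.van}
\str[N(Q\omega Q)^{2j}]=0\qquad(j\ge1),
\end{equation}
this being the supertrace of a supercommutator. The first assertion follows.

For the derivatives, use a local trivialization in which $h=1$ at the given point. With $G_z=(z^2-s^2V^2)^{-1}$, consider the operator on $W\oplus W$
\[
\Pi=\begin{pmatrix}1-s^2d^*dG_z&zs\,d^*G_z\\ zs\,dG_z&s^2dd^*G_z\end{pmatrix}.
\]
It is the idempotent with range $\{(zu,s\,du)\}$ and kernel $\{(-s\,d^*u,zu)\}$. Its range is constant, and its kernel is $h^{-1}$ applied to a constant subspace. If $\Pi_0$ is its value at the given point, then nearby $\Pi=(1+\Pi_0(h-1))^{-1}\Pi_0h$, as one checks on the range and on the kernel. Thus $\Pi$ is smooth in norm, and
\begin{equation}\label{e.Ric}
\partial\Pi=\Pi\,\xi\,(1-\Pi),\qquad\xi=h^{-1}\partial h.
\end{equation}
Put $\ell(\Pi)=\Pi_{11}+\Pi_{12}-\Pi_{21}-\Pi_{22}$. Then $\ell(\Pi)=z(z-sV)^{-1}$, and (\ref{e.Ric}) implies
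\begin{equation}\label{e.ell}
\partial\ell=\ell\,\xi\,(1-\Pi_{11}-\Pi_{12})-(\Pi_{22}-\Pi_{12})\,\xi\,\ell .
\end{equation}
Every derivative of $\ell$ is therefore a universal sum of words in $\ell$, the entries of $\Pi$ and the derivatives of $\xi$, and each word contains $\ell$. In particular $\ell$ is also smooth for $\|\cdot\|_p$.

At the given point, let $Q_+$ and $Q_-$ be the projections onto $(1-Q)\overline{\im d}$ and $(1-Q)\overline{\im d^*}$. At nearby points, let $\Pi'$ be the diagonal matrix of the $h$-orthogonal projections onto the fixed subspaces $\im(1-Q_-)$ and $\im Q_+$. It also satisfies (\ref{e.Ric}) and (\ref{e.ell}). Moreover $Q'=\ell(\Pi')$ is a projection of finite trace commuting with $N$, and $Q'=Q$ at the given point. At that point the spectral theorem gives
\[
\|\Pi\|\le C|z|^2,\qquad\|\Pi-\Pi'\|_+\le C|z|^4\mu(s).
\]
Now differentiate (\ref{e.G}), and replace $\Pi$ by $\Pi'$ one letter at a time as in Lemma \ref{l.words}. At the given point, each derivative of $\Phi(s)$ differs by $\mO(\mu(s))$ from the same derivative of $\varphi\str[Nf'(Q'\omega Q'/2)Q']$. By (\ref{e.van}) for $Q'$, the part of positive degree of this last form vanishes identically.
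\end{proof}

\begin{cor}\label{c.key}
We have $\int_1^\infty|\Phi^{>0}(s)|\,ds/s\le C$, and $\int_1^\infty\Phi^{>0}(s)\,ds/s$ is smooth. For $2\le L\le s_0<s_1\le\infty$,
\begin{equation}\label{e.tight}
\int_{s_0}^{s_1}|\Phi^{>0}(s)|\frac{ds}s\le C\Big(\kappa(s_0/L)-\kappa(Ls_1)+\frac1L\Big).
\end{equation}
The constants depend only on the quantities listed in Proposition \ref{p.key}.
\end{cor}

\begin{proof}
For $\lambda>0$ we have $\int_0^\infty\psi(s\lambda)\,ds/s=2$. Hence
\[
\int_1^\infty\mu(s)\frac{ds}s\le2\tr1_{(0,1]}(|V|)+1.
\]
The truncated integrals of $\Phi^{>0}$ thus converge pointwise and are locally bounded in every $\mathscr C^k$-norm. So their limit is smooth.

If $\lambda\notin[1/(Ls_1),L/s_0]$, then $\int_{s_0}^{s_1}\psi(s\lambda)\,ds/s\le1/L$. If $\lambda>0$ lies in this interval, put $a=s_0\lambda/L\le1$ and $b=Ls_1\lambda\ge1$. As $b\ge4a$, the difference $e^{-a^2}-e^{-b^2}$ is bounded below by a positive universal constant. The trace of the spectral projection for these $\lambda$ is therefore at most $C(\kappa(s_0/L)-\kappa(Ls_1))$. This proves (\ref{e.tight}).
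\end{proof}

Let $\chi'=\sum_q(-1)^qq\dim H^q$. For a complex of determinant class, Fubini's theorem gives
\begin{equation}\label{e.zero}
\int_1^\infty\big(\Phi^{[0]}(s)-\chi'\big)\frac{ds}s=\sum_q(-1)^{q+1}\int_0^\infty n_q(\lambda)f'(i\lambda)\frac{d\lambda}\lambda .
\end{equation}

As $s\to0$, there is an asymptotic expansion $\Phi(s)\sim\sum_{j\ge-j_0}a_js^j$ in the smooth topology. For a finite family it is the Taylor series, and $a_0=\str N$ by (\ref{e.van}). For a de Rham family, note from (\ref{e.D}) that
\begin{equation}\label{e.scal}
g(D_s)=s^{-j}g(sD_1)\quad\text{in form degree }j.
\end{equation}
So it is the heat expansion of the generalized Laplacian $-D_1^2$ on the double, with and without the reflection inserted. Its construction \cite[Ch. 2 and 6]{BGV} is local and is the same for coefficients in $\operatorname{End}_\mA(F)$, cf. \cite[\S2]{BFKM}.

\begin{defn}\label{d.T}
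The torsion form of a family is
\begin{equation}\label{e.T}
\sT=-\,{\rm f.p.}\int_0^\infty\big[\Phi(s)-\chi'-(a_0-\chi')f'(is)\big]\frac{ds}s ,
\end{equation}
where f.p. is the finite part at $s=0$. Its degree $0$ part is considered only for complexes of determinant class. For a finite family $W$ we write $T_f(W)$ instead of $\sT$.
\end{defn}

In the situations of \cite{BL,Zhu15,AGS}, $\Phi(s)$ has a limit at $s=0$, and (\ref{e.T}) is the usual definition written in the variable $s$. The expansion only serves to define each term of (\ref{e.main}) separately. By Proposition \ref{p.small}, their combination needs no regularization at $s=0$.

For a finite family of determinant class, Frullani's integral gives
\begin{equation}\label{e.FK}
T_f^{[0]}(W)=\sum_q(-1)^{q+1}\int_0^\infty\log\lambda\,dn_q(\lambda).
\end{equation}
We will use the following known result over a point. See \cite{CG}, \cite[Thm. 1.21, Thm. 3.35(1), \S9.1.4]{Lu02}.

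\begin{thm}\label{t.sum}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of finite-dimensional complexes of Hilbert $\mA$-modules, which is an orthogonal direct sum in each degree. Then its long cohomology sequence $\sH_E$ is weakly exact. If the three complexes are of determinant class, then so is $\sH_E$, and with the grading of (\ref{e.H}),
\[
T_f(E)=T_f(E')+T_f(E'')+T_f(\sH_E).
\]
\end{thm}

\subsection{Anomaly formula}\label{ss.14}

We follow the transgression argument of \cite{BL}, in a form that uses only one derivative along the fibers. Let $W$ be a fixed graded Hilbert module. Let $W^{(1)}\subset W\subset W^{(-1)}$ be a densely embedded Hilbert module and its antidual.

\begin{lemma}\label{l.closed}
Let $A'$ be a superconnection on the trivial bundle $W$ over a manifold $\widetilde S$, with adjoint $A''$. Suppose that:
\begin{enumerate}
\item $A'-d^{\widetilde S}$ and $A''-d^{\widetilde S}$ are smooth forms with values in the operators bounded from $W^{(1)}$ to $W$ and from $W$ to $W^{(-1)}$;
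\item $(A')^2=0$ on forms with values in $W^{(1)}$;
\item $D=\frac12(A''-A')$ equals $V+B$, where $V$ is skew-adjoint with domain $W^{(1)}$ and satisfies (\ref{e.Lp}), and $B$ is a smooth form of positive degree with values in bounded operators on $W$.
\end{enumerate}
Then $\str f(D)$ is smooth and closed.
\end{lemma}

\begin{proof}
The resolvent of $D$ is smooth as a map $W\to W^{(1)}$ and as a map $W^{(-1)}\to W$. The first assertion follows from (\ref{e.Lp}) and (\ref{e.G}).

Taking adjoints gives $(A'')^2=0$. So $A=\frac12(A'+A'')$ satisfies $AD+DA=0$ from $W^{(1)}$ to $W^{(-1)}$. It follows that $A(z-D)^{-1}=(z+D)^{-1}A$, and hence $[A,f(D)]=0$. With $A=d^{\widetilde S}+a$, it remains to see that $\str[a,f(D)]=0$. Put $\Lambda=(1-V^2)^{-1/2}$. Splitting off a resolvent on each side, we can write $f(D)=\Lambda E\Lambda$ with $E$ of trace class. Then $\str[a,f(D)]=\str[\Lambda a\Lambda,E]=0$.
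\end{proof}

The lemma applies locally to $\widetilde A'=(2s)^N(A'+ds\,\partial_s)(2s)^{-N}$ over $S\times(0,\infty)$. This is clear for a finite family. For a de Rham family, take $W^{(1)}=\Dom V$. The bundle map $h^{1/2}$ preserves this space and makes the trivialization isometric. Conditions (1) and (3) then hold because $T^HM$ is tangent to the boundary.

To check (2), let $\mE$ be the space of smooth forms on the total space, with zero pull-back to the boundary in the relative case. Then $\widetilde A'$ preserves $\mE$ and has square zero there. By Green's formula, its action on $\mE$ agrees with its extension $W\to W^{(-1)}$. Smooth elements are dense in $W^{(1)}$ and lie in $\mE$, so (2) follows.

By Lemma \ref{l.var}, we obtain
\begin{equation}\label{e.trans}
\partial_s\str f(D_s)=s^{-1}d^S\str[Nf'(D_s)].
\end{equation}
Together with (\ref{e.lim}), this shows that $\sT^{[0]}$ is smooth when it is defined.

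Now let the metric depend smoothly on a parameter $\theta$. Set
\[
\Sigma=\tfrac12h^{-1}\partial_\theta h,\qquad\Psi(s,\theta)=\varphi\str[\Sigma f'(D_s)].
\]
For a graded flat bundle $E$ of finite dimension with such a path of metrics, put
\[
\widetilde f(E)=\int_{\theta_0}^{\theta_1}\varphi\str\big[\Sigma^Ef'(\omega^E/2)\big]\,d\theta .
\]

\begin{prop}\label{p.anom}
Suppose that Lemma \ref{l.closed} applies, in local isometric trivializations, to $(2s)^N(A'+ds\,\partial_s+d\theta\,\partial_\theta)(2s)^{-N}$. Suppose that, as $s\to0$, we have $\Phi_{\theta_1}(s)-\Phi_{\theta_0}(s)=\mO(s)$, and $\Psi(s,\theta)$ converges boundedly to a smooth form $\Psi(0,\theta)$. Then
\begin{equation}\label{e.anom}
\sT_{\theta_1}-\sT_{\theta_0}\equiv\int_{\theta_0}^{\theta_1}\Psi(0,\theta)\,d\theta-\widetilde f(H)
\end{equation}
in positive degrees, and in degree $0$ for complexes of determinant class. For a finite family the hypotheses always hold, and the right side is $\widetilde f(W)-\widetilde f(H)$.
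\end{prop}

\begin{proof}
The operator $D$ of the extended superconnection is $D_s+\frac{ds}sN+d\theta\,\Sigma$. Consider the coefficient of $ds\,d\theta$ in the equation $d\str f(D)=0$. By Lemma \ref{l.var}, it says that $s^{-1}\partial_\theta\Phi-\partial_s\Psi$ is $d^S$ of a form depending smoothly on $(s,\theta)$. Therefore
\[
\int_{s_0}^{s_1}(\Phi_{\theta_1}-\Phi_{\theta_0})\frac{ds}s\equiv\int_{\theta_0}^{\theta_1}\big(\Psi(s_1,\theta)-\Psi(s_0,\theta)\big)\,d\theta .
\]
The quantities $a_0$ and $\chi'$ are the same at $\theta_0$ and $\theta_1$. Let $s_0\to0$ and $s_1\to\infty$, and use (\ref{e.lim}), (\ref{e.omH}) and (\ref{e.dR}).
\end{proof}

\section{The gluing formula by using moving boundary conditions}\label{s.2}

From now on until Section \ref{s.5}, we assume (\ref{e.prod}). Section \ref{ss.21} introduces the deformation, and Section \ref{ss.22} treats its small time behavior. Section \ref{ss.23} reduces Theorem \ref{t.main} to a limit.

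\subsection{The deformation}\label{ss.21}

Let $W=W_1\oplus W_2$ be the splitting of the $L^2$-forms on $Z=Z_1\cup Z_2$, with projections $e_1,e_2$. Let $\iota^*$ be the pull-back to $X$. For $0\le\theta\le\pi/2$, let $\mE_\theta$ be the space of pairs $(u_1,u_2)$ of smooth forms on the two pieces such that
\[
\sin\theta\ \iota^*u_1=\cos\theta\ \iota^*u_2 .
\]
We use the same notation along a fiber. Let $d_\theta$ be the closure of the piecewise differential $d^Z$ on $\mE_\theta$. We mark the associated objects by an index $\theta$.

At $\theta=0$ we get the absolute complex of $Z_1$ plus the relative complex of $Z_2$. At $\theta=\pi/2$ the two boundary conditions are exchanged. At $\theta=\pi/4$ we get the complex of $Z$. For $0<\theta<\pi/2$, the operator
\[
\sigma_\theta=\sqrt2(\cos\theta\,e_1+\sin\theta\,e_2)
\]
maps $\mE_{\pi/4}$ onto $\mE_\theta$ and commutes with the piecewise $d^M$. So $(W,d_\theta)$ is isometric to the complex of $Z$ with the metric $\sigma_\theta^2h$. For this path of metrics, $\omega$ and $\beta$ do not change, and
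\begin{equation}\label{e.Sig}
\Sigma=-\tan\theta\,e_1+\cot\theta\,e_2 .
\end{equation}

Let $r$ be the reflection $x\mapsto-x$ of the collar. On forms over the collar, put $J(u_1,u_2)=(-r^*u_2,r^*u_1)$, so that $J^*=-J$ and $J^2=-1$. Let $\rho(x)$ be an even cut-off function, supported in the collar and equal to $1$ near $X$. Set
\[
U_\theta=\exp(\theta\rho J),\qquad k=d\rho\wedge J,\qquad K=k^*-k .
\]
The unitary operator $U_\theta$ maps $\mE_0$ onto $\mE_\theta$. By (\ref{e.prod}) it commutes with $N$, $\omega$ and $\beta$, and
\begin{equation}\label{e.gauge}
U_\theta^{-1}d^MU_\theta=d^M+\theta k,\qquad U_\theta^{-1}V_\theta U_\theta=V_0+\theta K .
\end{equation}
As $K$ is bounded, (\ref{e.Lp}) holds for $V_\theta$ uniformly in $\theta$. Thus (\ref{e.omH}), Section \ref{ss.12}, Proposition \ref{p.key} and Corollary \ref{c.key} apply to $(W,d_\theta)$. The constants in the corollary do not depend on $\theta$.

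\begin{lemma}\label{l.fin}
Let $Q=1_{[0,1]}(|V_0|)$ and $k_1=ke_1$. There is a bounded operator $E:W_1\to W_2$ of degree $0$ such that, for $0\le\theta<\pi/2$, the operator $1+\tan\theta\,E$ is an isomorphism of complexes from $(W,d'_\theta)$ to $(W,d_\theta)$, where
\[
d'_\theta=d_0+\tan\theta\,Qk_1Q .
\]
\end{lemma}

\begin{proof}
Let $E_0=\rho\,r^*e_1$. Then $1+\tan\theta\,E_0$ maps $\mE_0$ onto $\mE_\theta$, and it intertwines $d_0+\tan\theta\,k_1$ with $d_\theta$. The operator $k_1$ preserves $\Dom d_0$ and anticommutes with $d_0$. The bounded operator $\gamma=d_0^*|V_0|^{-2}(1-Q)$ satisfies $d_0\gamma+\gamma d_0=1-Q$. Hence $E_1=\gamma k_1-Qk_1\gamma$ preserves $\Dom d_0$, and
\[
d_0E_1-E_1d_0=k_1-Qk_1Q.
\]
Any product of two operators from $W_1$ to $W_2$ vanishes, so $E=E_0-E_1$ has the required property.
\end{proof}

For $0<\theta<\pi/2$, let $\sH_\theta$ be the long cohomology sequence of
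\[
0\to(W_2,d_0)\to(W,d_\theta)\to(W_1,d_0)\to0.
\]
The complex $(W,d'_\theta)$ is the sum of a finite-dimensional complex on $QW$ and a contractible complex. So $\sH_\theta$ is weakly exact by Lemma \ref{l.fin} and Theorem \ref{t.sum}.

Through $\sigma_\theta$, the sequence $\sH_\theta$ is $\sH=\sH_{\pi/4}$ with new metrics. Those of $H(Z_1,F)$ and $H(Z_2,Y,F)$ are multiplied by $2\cos^2\theta$ and $2\sin^2\theta$, and that of $H(Z,F)$ is induced by $\sigma_\theta^2h$.

By Lemma \ref{l.fin}, the connecting map of $\sH_\theta$ is $\tan\theta\,\delta$, where $\delta=P_0k_1P_0$. If $u_2\in W_2$ is harmonic, then $ku_2=-d^Z(\rho\,r^*u_2)$ is exact in the absolute complex of $Z_1$. Hence
\begin{equation}\label{e.delta}
P_0kP_0=\delta .
\end{equation}

\subsection{The small time contribution}\label{ss.22}

We first compare two families that agree on part of a fiber. Each may be a de Rham family or one of the $(W,d_\theta)$. A prime marks the second one.

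\begin{lemma}\label{l.loc}
Let $\zeta,\zeta_1$ be smooth functions on the first fiber, with $\zeta_1=1$ near $\supp\zeta$. Let $\Xi:W\to W'$ be bounded and of degree $0$. Suppose that $\Xi\zeta_1$ maps $\Dom V$ into $\Dom V'$, and that $D'_1\Xi\zeta_1=\Xi D_1\zeta_1$. Then, for any bounded even operator $E$ on $W'$, as $s\to0$,
\[
\str[Ef'(D'_s)\,\Xi\zeta\Xi^*]=\str[\Xi^*E\,\Xi f'(D_s)\zeta]+\mO(s^\infty).
\]
\end{lemma}

\begin{proof}
The resolvents $R=(z-sD_1)^{-1}$ and $R'=(z-sD'_1)^{-1}$ are uniformly bounded for $z\in\Delta$ and $s\le1$. Let $a$ be a bundle map whose support is disjoint from $\supp\zeta$. Choose a smooth function $\eta$ equal to $1$ near $\supp\zeta$ and to $0$ on $\supp a$. Then
\[
aR\zeta=a[R,\eta]\zeta=s\,aR\,[V,\eta]\,R\zeta ,
\]
and $[V,\eta]$ is again a bundle map with support disjoint from $\supp\zeta$. By iteration, $\|aR\zeta\|=\mO(s^\infty)$. Next, $(z-sD'_1)\Xi\zeta_1R\zeta=\Xi\zeta-s\Xi[V,\zeta_1]R\zeta$. It follows that $\|R'\Xi\zeta-\Xi R\zeta\|=\mO(s^\infty)$, uniformly in $z$.

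Thus $E_s=f'(sD'_1)\Xi\zeta-\Xi f'(sD_1)\zeta$ is $\mO(s^\infty)$ in operator norm. By (\ref{e.G}) and H\"older's inequality, $\|E_s\|_{1/2}$ grows at most like a power of $1/s$. The inequality $\|\cdot\|_1\le\|\cdot\|^{1/2}\tr|\cdot|^{1/2}$ then gives $\|E_s\|_1=\mO(s^\infty)$. We conclude by (\ref{e.scal}).
\end{proof}

Let $\chi_F$ denote the Euler characteristic of the cohomology with values in $F$. We claim that
\begin{equation}\label{e.chi}
\chi_F(Z_j)-\chi_F(Z_j,Y)=\rk(F)\chi(Y),\qquad j=1,2.
\end{equation}
By (\ref{e.MS}) and Lemma \ref{l.loc}, the left side depends only on the collar. It is therefore half of the same difference for $Y\times[0,1]$. The absolute and relative Euler characteristics of this cylinder are $\chi_F(Y)$ and $-\chi_F(Y)$. Finally, $\chi_F(Y)=\rk(F)\chi(Y)$ by the de Rham theorem for Hilbert modules \cite{Sh}.

\begin{prop}\label{p.small}
As $s\to0$, uniformly for $0\le\theta\le\pi/2$,
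\begin{align*}
\Phi_\theta(s)&=\Phi_0(s)+\mO(s^\infty),\\
\str[e_1f'(D_{s,\theta})]&=\chi_F(Z_1)-\sin^2\theta\,\rk(F)\chi(Y)+\mO(s^\infty),\\
\str[e_2f'(D_{s,\theta})]&=\chi_F(Z_2,Y)+\sin^2\theta\,\rk(F)\chi(Y)+\mO(s^\infty).
\end{align*}
\end{prop}

\begin{proof}
Let $\Xi_\theta$ be $\cos\theta+\sin\theta\,J$ on the collar and $0$ elsewhere. Compare $(W,d_0)$ with $(W,d_\theta)$ by Lemma \ref{l.loc}, once with $(\zeta,\Xi)=(1-\rho,1)$ and once with $(\zeta,\Xi)=(\rho,\Xi_\theta)$. As $\Xi_\theta\rho\,\Xi_\theta^*=\rho$, we get
\[
\str[Ef'(D_{s,\theta})]=\str[Ef'(D_{s,0})(1-\rho)]+\str[\Xi_\theta^*E\,\Xi_\theta f'(D_{s,0})\rho]+\mO(s^\infty).
\]
Taking $E=N$ gives the first formula.

On the collar, $\Xi_\theta^*e_1\Xi_\theta$ is $\cos^2\theta\,e_1+\sin^2\theta\,e_2$ plus an operator exchanging $W_1$ and $W_2$. The latter does not contribute, because $f'(D_{s,0})$ preserves $W_1$ and $W_2$. Up to $\mO(s^\infty)$, the form $\str[e_1f'(D_{s,\theta})]$ is therefore an affine function of $\sin^2\theta$. By (\ref{e.MS}), its values at $\theta=0$ and $\theta=\pi/2$ are $\chi_F(Z_1)$ and $\chi_F(Z_1,Y)$. Now use (\ref{e.chi}). The argument for $e_2$ is the same.
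\end{proof}

In particular (\ref{e.T}) defines $\sT_\theta$ for every $\theta$, with
\[
\sT_{\pi/4}=\sT,\qquad\sT_0=\sT_{\rm abs}+\sT_{\rm rel}.
\]
Under the determinant class condition of Theorem \ref{t.main}, $(W,d_\theta)$ and $\sH_\theta$ are of determinant class for $0<\theta<\pi/2$. This follows from (\ref{e.dil}), Lemma \ref{l.fin} and Theorem \ref{t.sum}.

\subsection{An identity along the deformation}\label{ss.23}

\begin{thm}\label{t.id}
For $0<\theta\le\pi/4$,
\begin{equation}\label{e.id}
\sT-T_f(\sH)\equiv\sT_\theta-T_f(\sH_\theta)+\rk(F)\chi(Y)\log(\sqrt2\cos\theta)
\end{equation}
in positive degrees, and in degree $0$ under the determinant class condition.
\end{thm}

\begin{proof}
We apply Proposition \ref{p.anom} to the metrics $\sigma_\theta^2h$. The operator $U_\theta^{-1}\sigma_\theta$ is an isometry from $\sigma_\theta^2h$ to $h$. It transforms $d^M+d\theta\,\partial_\theta$ into
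\[
d^M+\theta k+d\theta\,\big(\partial_\theta+\rho J-U_\theta^{-1}\Sigma U_\theta\big).
\]
This is a smooth bounded perturbation of the superconnection of $M_1\sqcup M_2$. So conditions (1) and (3) of Lemma \ref{l.closed} hold with $W^{(1)}=\Dom V_0$. The transformed superconnection preserves $\mE_0$ and has square zero there, since the original one has these properties on $\mE_{\pi/4}$. Condition (2) follows as in Section \ref{ss.14}.

Proposition \ref{p.small} supplies the other hypotheses. With (\ref{e.Sig}) and $\sin^2\theta\,(\tan\theta+\cot\theta)=\tan\theta$, it gives
\[
\Psi(0,\theta)=c(\theta)+\tan\theta\,\rk(F)\chi(Y),\qquad c(\theta)=-\tan\theta\,\chi_F(Z_1)+\cot\theta\,\chi_F(Z_2,Y).
\]
Hence
\[
\sT-\sT_\theta\equiv\int_\theta^{\pi/4}c(\theta')\,d\theta'+\rk(F)\chi(Y)\log(\sqrt2\cos\theta)-\widetilde f(H(Z,F)).
\]
On the other hand, $\sH$ has no reduced cohomology, and the metrics of $H(Z_1,F)$ and $H(Z_2,Y,F)$ vary by constant factors. Proposition \ref{p.anom} gives
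\[
T_f(\sH)-T_f(\sH_\theta)\equiv\widetilde f(\sH)=\int_\theta^{\pi/4}c(\theta')\,d\theta'-\widetilde f(H(Z,F)).
\]
Subtracting yields (\ref{e.id}).
\end{proof}

\section{Large time contributions in the limit $\theta\to0$}\label{s.3}

In this section we compute the limit of $\sT_\theta^{>0}$. Section \ref{ss.31} identifies the two time scales. Section \ref{ss.32} shows that no other times contribute.

Let $\sC$ be the finite family
\[
\sC=\big(H(Z_1,F)\oplus H(Z_2,Y,F),\ \delta\big),
\]
graded by the degree of forms. We identify it with $P_0W$. By (\ref{e.delta}) and (\ref{e.omH}),
\[
V_\sC=P_0KP_0,\qquad\omega^\sC=P_0\omega P_0 .
\]
Let $P_*$ be the orthogonal projection of $W$ onto $\Ker V_\sC\subset P_0W$. This space is $\Ker\delta\oplus\Coker\delta$, where we regard $\delta$ as a map $H(Z_1,F)\to H(Z_2,Y,F)$ and take the reduced cokernel.

\begin{thm}\label{t.large}
As $\theta\to0$,
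\[
\sT^{>0}_\theta\to\sT_0^{>0}+T_f^{>0}(\sC)\quad\text{boundedly}.
\]
Moreover $\|P_\theta-P_*\|_1\to0$ at each point of $S$.
\end{thm}

\subsection{The two time scales}\label{ss.31}

\begin{lemma}\label{l.two}
Fix $s>0$. Let $B_\theta$ be bounded, of positive form degree, and converge in norm to $B$ as $\theta\to0$. Then, in trace norm,
\[
g(sV_\theta+B_\theta)\to g(sV_0+B),\qquad g\Big(\frac s\theta V_\theta+B_\theta\Big)\to g(sV_\sC+P_0BP_0)P_0 .
\]
\end{lemma}

\begin{proof}
As $U_\theta\to1$ in norm, (\ref{e.gauge}) allows us to replace $V_\theta$ by $V_0+\theta K$. The first limit follows from the resolvent identity and Lemma \ref{l.words}. For the second, put
\[
R=\Big(z-\frac s\theta V_0-sK\Big)^{-1},\qquad R^0=\Big(z-\frac s\theta V_0\Big)^{-1},\qquad R'=(z-sV_\sC)^{-1}P_0 .
\]
Then $R=(1+sRK)R^0$ and $R'=z^{-1}P_0(1+sKR')$. Therefore
\[
R-R'=(1+sRK)\,(R^0-P_0/z)\,(1+sKR').
\]
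The outer factors have norm at most $1+s\|K\|$. By (\ref{e.res}), $\sup_z|z|^{-1}\|R-R'\|_+\to0$, and Lemma \ref{l.words} applies again.
\end{proof}

Consequently, for every $s>0$,
\begin{equation}\label{e.two}
\begin{aligned}
\Phi_\theta(s)&\to\Phi_0(s),&\qquad\Phi_\theta(s/\theta)&\to\Phi_\sC(s),\\
\kappa_\theta(s)&\to\kappa_0(s),&\kappa_\theta(s/\theta)&\to\kappa_\sC(s).
\end{aligned}
\end{equation}
We also have two equalities of dimensions:
\begin{equation}\label{e.mass}
\kappa_0(\infty)=\kappa_\sC(0),\qquad\kappa_\sC(\infty)=\kappa_\theta(\infty)\quad(0<\theta<\pi/2).
\end{equation}
Both sides of the first are $\tr P_0$. The second reads $\dim\Ker\delta+\dim\Coker\delta=\dim H(Z,F)$, and it follows from the weak exactness of $\sH$.

\subsection{Proof of Theorem \ref{t.large}}\label{ss.32}

By Proposition \ref{p.small},
\[
\sT_\theta^{>0}-\sT_0^{>0}=-\int_0^\infty\big(\Phi^{>0}_\theta(s)-\Phi_0^{>0}(s)\big)\frac{ds}s .
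\]
This is bounded uniformly in $\theta$, by the same proposition and Corollary \ref{c.key}. The integral over $(0,1]$ tends to $0$ by (\ref{e.two}) and dominated convergence.

Fix $L\ge2$. For $\theta<L^{-4}$, cut $[1,\infty)$ into the intervals
\[
I_1=[1,L^2],\quad I_2=[L^2,L^{-2}/\theta],\quad I_3=[L^{-2}/\theta,L^2/\theta],\quad I_4=[L^2/\theta,\infty).
\]
The forms $\Phi_\theta(s)$ are uniformly bounded for $s\ge1$. So (\ref{e.two}) gives
\[
\int_{I_1}\Phi_\theta^{>0}\frac{ds}s\to\int_1^{L^2}\Phi_0^{>0}\frac{ds}s,\qquad
\int_{I_3}\Phi_\theta^{>0}\frac{ds}s\to\int_{L^{-2}}^{L^2}\Phi_\sC^{>0}\frac{ds}s .
\]
On $I_2$ and $I_4$ we use (\ref{e.tight}), and then (\ref{e.two}) and (\ref{e.mass}). We obtain
\[
\limsup_{\theta\to0}\int_{I_2\cup I_4}|\Phi_\theta^{>0}|\frac{ds}s
\le C\Big(\kappa_0(L)-\kappa_\sC(1/L)+\kappa_\sC(L)-\kappa_\sC(\infty)+\frac2L\Big).
\]
By (\ref{e.mass}), the right side tends to $0$ as $L\to\infty$. Since $T_f^{>0}(\sC)=-\int_0^\infty\Phi_\sC^{>0}\,ds/s$, the first assertion follows.

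For the second, the triangle inequality gives
\[
\|P_\theta-P_*\|_1\le\big(\kappa_\theta(L/\theta)-\kappa_\theta(\infty)\big)
+\big\|e^{L^2V_\theta^2/\theta^2}-e^{L^2V_\sC^2}P_0\big\|_1+\big(\kappa_\sC(L)-\kappa_\sC(\infty)\big).
\]
By Lemma \ref{l.two} and (\ref{e.mass}), the right side tends to $2(\kappa_\sC(L)-\kappa_\sC(\infty))$ as $\theta\to0$. Now let $L\to\infty$. \qed

\section{Contribution of the long weakly exact sequence}\label{s.4}

In Section \ref{ss.41} we split $T_f(\sC)$ off from $T_f(\sH_\theta)$. In Section \ref{ss.42} we show that the remainder tends to $0$, which proves Theorem \ref{t.main} in positive degrees. Section \ref{ss.43} treats degree $0$.

\subsection{A decomposition of $T_f(\sH_\theta)$}\label{ss.41}

Let $\sK_\theta$ be the direct sum over $q$ of the weakly exact sequences
\[
0\to(\Coker\delta)^q\to H^q(W,d_\theta)\to(\Ker\delta)^q\to0,
\]
placed in degrees $3q,3q+1,3q+2$, with the metrics induced by those of $\sH_\theta$.

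\begin{lemma}\label{l.split}
We have $T_f^{>0}(\sH_\theta)\equiv T_f^{>0}(\sC)+T_f^{>0}(\sK_\theta)$.
\end{lemma}

\begin{proof}
Multiplying the differential of $\sC$ by $\tan\theta$ rescales $s$ and does not change $T_f^{>0}(\sC)$. We do so, and we omit the index $\theta$. Every metric on $\sH$ induces metrics on $\sC$ and $\sK$. Along a path of such metrics,
\[
\widetilde f(\sH)=\widetilde f(\sC)-\widetilde f(H(Z,F)),\qquad
\widetilde f(\sK)=\widetilde f(H(\sC))-\widetilde f(H(Z,F)).
\]
By Proposition \ref{p.anom}, the form $\mathcal D=T_f^{>0}(\sH)-T_f^{>0}(\sC)-T_f^{>0}(\sK)$ is thus independent of the metric modulo exact forms.

Write $\sH^j=\mathcal Z^j\oplus\mathcal Y^j$, where $\mathcal Z^j$ is the kernel of the differential and $\mathcal Y^j$ is its orthogonal complement. For $0<\eta\le1$, multiply the norm on $\mathcal Y^{j-1}\oplus\mathcal Z^j$ by $\eta^{-j}$. Let $\mathcal D_\eta$ be the resulting form. The obvious isometry back to the original metric commutes with the differential. As $\mathcal Z^j$ is a flat subbundle, the only off-diagonal part of the connection goes from $\mathcal Y^j$ to $\mathcal Z^j$, and the isometry multiplies it by $\eta$.

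So, for each of the three complexes, $V$ is unchanged and the off-diagonal part of $\omega$ is multiplied by $\eta$. The integrals defining $\mathcal D_\eta$ converge boundedly to their values at $\eta=0$. Indeed, Proposition \ref{p.key} dominates the integrands for $s\ge1$, and $\Phi^{>0}(s)=\mO(s)$ for $s\le1$.

At $\eta=0$, the pair $(V,\omega)$ of $\sH$ is the direct sum of the blocks $\mathcal Y^{j-1}\to\mathcal Z^j$. By weak exactness, the blocks with $3\nmid j$ make up $\sK$. Those with $3\mid j$ make up the orthogonal complement of $\Ker V_\sC$ in $\sC$, with their degrees shifted by even integers. These shifts do not affect $\Phi^{>0}$, by (\ref{e.MS}). The space $\Ker V_\sC$ does not contribute, by (\ref{e.van}). Hence $\mathcal D_\eta\to0$ boundedly, and $\mathcal D$ is exact by (\ref{e.dR}).
\end{proof}

\subsection{Proof of Theorem \ref{t.main} in positive degrees}\label{ss.42}

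\begin{lemma}\label{l.K}
As $\theta\to0$, $T_f^{>0}(\sK_\theta)\to0$ boundedly.
\end{lemma}

\begin{proof}
By Hodge theory, we can write
\[
\sK_\theta=e_2P_*W\oplus P_\theta W\oplus e_1P_*W\subset W\oplus W\oplus W .
\]
Its two maps are the restrictions of $P_\theta$ and of $P_*e_1$. By (\ref{e.omH}), its $1$-form is the compression of $\omega$ to each summand. All these operators are bounded uniformly in $\theta$, and $\dim\sK_\theta=2\tr P_*$. Hence $\Phi^{>0}_{\sK_\theta}(s)=\mO(s)$ for $s\le1$, and Corollary \ref{c.key} holds for $\sK_\theta$, both uniformly in $\theta$. This gives the boundedness.

By Theorem \ref{t.large}, these operators converge in trace norm to those obtained by replacing $P_\theta$ with $P_*$. Both $P_*$ and $\omega$ commute with $e_1$. So the limit is a sum of complexes $E\overset{1}\to E$ which have the same $1$-form $\omega^E$ on both terms. For such a complex, $D_s^2=-s^2+(\omega^E)^2/4$, and $\Phi^{>0}=0$ by (\ref{e.van}). Expanding in power series, we get for every $s>0$
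\[
\Phi^{>0}_{\sK_\theta}(s)\to0,\qquad\kappa_{\sK_\theta}(s)\to2e^{-s^2}\tr P_* .
\]
Use dominated convergence on $(0,L^2]$ and (\ref{e.tight}) on $[L^2,\infty)$. Then
\[
\limsup_{\theta\to0}|T_f^{>0}(\sK_\theta)|\le C\big(e^{-L^2}+L^{-1}\big)
\]
for every $L\ge2$, which proves the lemma.
\end{proof}

By Theorem \ref{t.id} and Lemma \ref{l.split}, for $0<\theta\le\pi/4$,
\[
\sT^{>0}-T_f^{>0}(\sH)\equiv\sT_\theta^{>0}-T_f^{>0}(\sC)-T_f^{>0}(\sK_\theta).
\]
By Theorem \ref{t.large} and Lemma \ref{l.K}, the right side converges boundedly to $\sT_0^{>0}=\sT_{\rm abs}^{>0}+\sT_{\rm rel}^{>0}$. In view of (\ref{e.dR}), this proves (\ref{e.main}) in positive degrees. \qed

\subsection{Proof of Theorem \ref{t.main} in degree $0$}\label{ss.43}

We may assume that $S$ is a point. By Theorem \ref{t.id}, it suffices to show that
\begin{equation}\label{e.goal}
\sT_\theta-\sT_0-T_f(\sH_\theta)\to0\qquad(\theta\to0).
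\end{equation}
Let $\Phi'_\theta$ and $\sH'_\theta$ be associated with the differential $d'_\theta$ of Lemma \ref{l.fin}. By Proposition \ref{p.small},
\[
\sT_\theta-\sT_0=-\int_0^\infty\big[\Phi_\theta(s)-\Phi_0(s)-(\chi'_\theta-\chi'_0)(1-f'(is))\big]\frac{ds}s .
\]
If we replace $\Phi_\theta$ by $\Phi'_\theta$, the contribution of $(1-Q)W$ cancels. The right side becomes $T_f(QW,d'_\theta)-T_f(QW,d_0)$, which is $T_f(\sH'_\theta)$ by Theorem \ref{t.sum}. The expression in (\ref{e.goal}) is therefore
\begin{equation}\label{e.last}
T_f(\sH'_\theta)-T_f(\sH_\theta)-\int_0^\infty\big(\Phi_\theta(s)-\Phi'_\theta(s)\big)\frac{ds}s .
\end{equation}

On $(0,1]$, both $\Phi_\theta-\Phi_0$ and $\Phi'_\theta-\Phi_0$ are $\mO(s)$ uniformly in $\theta$, and they tend to $0$ pointwise. So this part of the integral tends to $0$.

By Lemma \ref{l.fin}, the complexes $(W,d_\theta)$ and $(W,d'_\theta)$ satisfy (\ref{e.dil}) with $c=1+\mO(\theta)$. So do $\sH_\theta$ and $\sH'_\theta$. By (\ref{e.FK}), the first difference in (\ref{e.last}) is $\mO(\log c)$. By (\ref{e.zero}), the integral over $[1,\infty)$ is bounded in absolute value by
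\[
\sum_q\int_0^\infty\big(n_q(c\lambda)-n_q(\lambda/c)\big)|f'(i\lambda)|\frac{d\lambda}\lambda
\le C\log c\ \sum_q\int_0^\infty\frac{dn_q(\lambda)}{(1+\lambda)^p},
\]
where $n_q$ refers to $d_\theta$. The last sum is bounded uniformly in $\theta$, by (\ref{e.Lp}). This proves (\ref{e.goal}) and completes the proof of Theorem \ref{t.main}. \qed

\section{The gluing formula without product structures}\label{s.5}

In this section we prove Theorem \ref{t.np}. We define the reduced torsion forms in Section \ref{ss.51}, and we deform to the product case in Section \ref{ss.52}. We use the collar given by the fiberwise geodesics normal to $Y$.

\subsection{Reduced torsion forms}\label{ss.51}

Since $h^F$ is flat, $F$ has parallel isometric trivializations over small balls and half-balls. In them, $V$ is the scalar operator tensored with the identity of the fiber. A partition of unity and the scalar Gaffney inequality give the same description of $\Dom V$ as in Section \ref{ss.11}. The bound (\ref{e.Lp}) follows from the product case by (\ref{e.dil}). So all of Section \ref{s.1} applies, except for the small time expansion, which we will not need. Lemma \ref{l.loc} applies as well.

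Use that lemma to compare $F$ with the trivial bundle having the same fiber. Take for $\zeta$ the members of a partition of unity, and for $\Xi$ the parallel trivializations. Its proof works equally for $f$ and $f'$. For each of $Z$, $Z_1$ and $(Z_2,Y)$ we get, as $s\to0$,
\begin{equation}\label{e.red}
\widehat\Phi(s)=\mO(s^\infty),\qquad\widehat{\str}\,f(D_s)=\mO(s^\infty).
\end{equation}
By (\ref{e.Ric}) and (\ref{e.ell}), the derivatives of these forms along $S$ grow at most like powers of $1/s$. By interpolation, (\ref{e.red}) holds in the smooth topology. Hence
\[
\widehat\sT=-\int_0^\infty\big[\widehat\Phi(s)-\widehat\chi'(1-f'(is))\big]\frac{ds}s
\]
is a smooth form, with the usual restriction in degree $0$. For product structures it equals $\sT(F)-\rk(F)\sT(\mathbb C)$.

\subsection{Proof of Theorem \ref{t.np}}\label{ss.52}

For a graded flat bundle $E$ with a metric, put
\[
f(E)=(2i\pi)^{1/2}\varphi\str f(\omega^E/2).
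\]
By (\ref{e.trans}), (\ref{e.lim}) and (\ref{e.red}), each of the three reduced torsion forms satisfies $d^S\widehat\sT=-\widehat f(H)$. In the same way,
\[
d^ST_f(\sH)=f(\sH)=f(H(Z_2,Y,F))-f(H(Z,F))+f(H(Z_1,F)).
\]
So the difference of the two sides of (\ref{e.np}) is closed, over any base.

Choose data with product structures on our collar, and with the same restrictions to $X$ as the given ones. Join them to $(T^HM,g^{TZ})$ by convex combinations. The horizontal bundles stay tangent to $X$, and the unit normal of $Y$ does not change. This defines data on $M\times\mathbb R\to S\times\mathbb R$, and hence a closed form on $S\times\mathbb R$. Its restriction to the slice with product structures is exact, by Theorem \ref{t.main} for $F$ and for $\mathbb C$; the terms containing $\log2$ cancel. Its restriction to the slice with the given data is therefore exact too. \qed

\end{document}
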